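# Optimal approximation via orthogonal bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the image of any additive polynomial in several variables over a maximal valued field of characteristic $p$ has the optimal approximation property. We also prove an Ax–Kochen–Ershov principle for such polynomials, and answer two questions of Anscombe and Kuhlmann.

## 1. Introduction

The theorems of Ax–Kochen and Ershov describe the first-order theory of a henselian field of residue characteristic zero in terms of its residue field and value group. In characteristic $p$ there is a comparable theory for tame fields [Ku16], which are perfect. For imperfect fields much less is known, and no complete recursive axiomatization of $\mathbb F_q((t))$ has been found (see [ADF] for its existential theory).

Additive polynomials account for part of the difficulty. Kuhlmann [Ku01] used them to show that the obvious adaptation of the axioms for $\mathbb Q_p$ is incomplete. In his example, an equation built from additive polynomials over a henselian defectless field acquires a solution in an immediate extension. He therefore proposed further axioms, saying that certain sums of images of additive polynomials contain best approximations.

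One expects any such axiom to hold in all *maximal* fields, that is, those without proper immediate extensions. These include the power series fields $k((\Gamma))$.

### 1.1. The problem

Let $K$ be a valued field of characteristic $p>0$, with valuation ring $\mathcal O$. Valuations have arbitrary rank and are written multiplicatively. An *additive polynomial* is a $K$-linear combination of monomials $X_i^{p^r}$, and a *$p$-polynomial* is an additive polynomial plus a constant. We consider the following property of $K$.

> **(OA)** For every additive polynomial $f\in K[X_1,\dots,X_n]$ and every $a\in K$, the function $x\mapsto|f(x)-a|$ attains a minimum on $K^n$.

Kuhlmann [Ku01] proved that the minimum exists over a maximal field when $f(K^n)=\sum f_i(K)$ is a *pseudo direct* sum, a hypothesis which limits cancellation between the summands. Property (OA) itself was proved for $\mathbb F_q((t))$ by van den Dries and Kuhlmann [DK], using local compactness, and for tame fields by Durhan [Du].

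Anscombe and Kuhlmann [AK] proved it for extremal fields with $[K:K^p]<\infty$. Here $K$ is *extremal* if $|g|$ attains a minimum on $\mathcal O^n$ for every polynomial $g$. They ask two questions [AK, §1].

1. Is there an imperfect field which satisfies (OA) and is not extremal?
2. Can (OA) fail for an extremal field with $[K:K^p]=\infty$?

They also conjecture that a maximal field is extremal whenever its value group is a $\mathbb Z$-group, or its value group is divisible and its residue field is large.

We know of no earlier proof of (OA) for general maximal fields. The work of Rohwer [Ro] and Onay [On] on $\mathbb F_p((t))$ as a module over additive polynomials is related, but concerns that particular field.

### 1.2. The main result

We prove (OA) for all maximal fields, with no restriction on the rank, the residue field or the $p$-degree. It is a special case of a compactness statement (Corollaries 3.4 and 3.5).

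**Theorem.** *Let $K$ be a maximal field of characteristic $p$. Consider a set of conditions $|g(X)|\le\gamma$ or $|g(X)|<\gamma$, where $\gamma\in|K|$ and the $g$ are $p$-polynomials in $X_1,\dots,X_n$ of bounded degree. If each finite subset has a solution in $K^n$, then the whole set has one. In particular, $K$ satisfies (OA).*

In degree one this property characterizes maximal fields, and the bound on the degree cannot be removed (Example 3.7). The theorem answers question (1) affirmatively. We answer question (2) negatively in the appendix.

The same method gives a transfer principle (Proposition 3.3).

**Proposition.** *Let $L/K$ be an extension of valued fields of characteristic $p$, with $K$ maximal. Assume that the residue field and the value group of $K$ are existentially closed in those of $L$. Then any Boolean combination of inequalities $|g(X)|\le|h(X)|$ between $p$-polynomials over $K$ which is solvable in $L$ is solvable in $K$.*

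Our results establish the conjecture of Anscombe and Kuhlmann for $p$-polynomials. We do not prove it for arbitrary polynomials.

### 1.3. Why extend the field?

A direct approach would take better and better approximations $f(x_\nu)$ of $a$ and look for a pseudo-limit of the $x_\nu$. When the summands of $f$ cancel, however, the $x_\nu$ need not be pseudo-Cauchy.

We replace the sequence by a single point $x$ in an elementary extension, and measure an additive polynomial $q$ by the distance from $q(x)$ to $K$. This seminorm is compatible with Frobenius. Moreover, an additive polynomial without linear term is a combination of $p$-th powers of additive polynomials of *smaller* degree. An orthogonal basis in bounded degree therefore satisfies a closed system of equations, to which Hensel's lemma applies.

### 1.4. Organization of the paper

Section 2 constructs this system of equations. In Section 3 we use it to bring solutions down from an extension to $K$, and we deduce the theorem. Appendix A treats extremal fields and is independent of the rest.

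## 2. Additive polynomials over a maximal field

For a valued field $F$ we write $\Gamma_F=|F^\times|$ for the value group and $\widetilde F$ for the residue field. By Kaplansky [Ka], a valued field is maximal if and only if every chain of closed balls has non-empty intersection. Maximal fields are henselian.

### 2.1. Orthogonal bases

**Definition 2.1.** Let $F/E$ be an extension of valued fields. Non-zero elements $b_1,\dots,b_r\in F$ are *orthogonal over $E$* if
$$\Big|\sum t_ib_i\Big|=\max_i|t_ib_i|\qquad\text{for all }t_i\in E.$$

The next fact is classical [Ba, De]. We recall its proof.

**Proposition 2.2.** *Let $F/E$ be an extension of valued fields with $E$ maximal, and let $V\subset F$ be a finite-dimensional $E$-subspace.*

1. *For every $y\in F$ there is $z\in V$ minimizing $|y-z|$. It satisfies $|y-z+w|=\max(|y-z|,|w|)$ for all $w\in V$.*
2. *Every orthogonal family in $V$ extends to an orthogonal basis.*

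*Proof.* We first show that a chain of cosets of $\mathcal O_E$-submodules of $E$ has non-empty intersection. We may assume that it has no smallest member. Given members $C'\subsetneq C$, pick $t\in C'$ and $t'\in C\setminus C'$. The closed ball with center $t$ and radius $|t-t'|$ lies between $C'$ and $C$. These balls meet pairwise, so they form a chain, and a point in their intersection lies in every $C$.

Suppose that $V$ has an orthogonal basis. As $z$ varies in $V$, the sets
$$\{z'\in V:|y-z'|\le|y-z|\}=\{z'\in V:|z'-z|\le|y-z|\}$$
form a chain. In coordinates each is a product of cosets as above, so they have a common point. This point minimizes the distance to $y$, and the formula in (1) follows from the ultrametric inequality.

That formula allows us to enlarge any orthogonal family which does not span $V$. Induction on the dimension gives (2), and hence (1) in general. ∎

### 2.2. Frobenius and distances

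Until the end of Section 3, $K$ is a maximal field of characteristic $p$. Frobenius identifies $K$ with the valued subfield $K^p$, so Proposition 2.2 also applies to $K/K^p$.

**Definition 2.3.** A valued extension $L/K$ is *admissible* if $\Gamma_L/\Gamma_K$ is torsion-free and $\widetilde K$ is existentially closed in $\widetilde L$. For $y\in L$ we put $d(y)=\min_{c\in K}|y-c|$. The minimum exists by Proposition 2.2.

**Remark 2.4.** Elementary extensions are admissible, and so is the henselization of an admissible extension. If $L/K$ is admissible, then $K$ is algebraically closed in $L$. Indeed, an algebraic subextension has value group $\Gamma_K$ and residue field $\widetilde K$, so it is immediate.

**Proposition 2.5.** *Let $L/K$ be admissible, and let $b_1,\dots,b_r\in K$ be orthogonal over $K^p$. Then they are orthogonal over $L^p$, and for all $y_\alpha\in L$ we have*
$$d\Big(\sum_\alpha b_\alpha y_\alpha^p\Big)=\max_\alpha|b_\alpha|\,d(y_\alpha)^p.$$

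*Proof.* Suppose that $|\sum b_\alpha y_\alpha^p|<\max|b_\alpha y_\alpha^p|$. After discarding the smaller terms and renumbering, all terms have the same non-zero absolute value. Then $|y_\alpha/y_1|^p\in\Gamma_K$, so $|y_\alpha/y_1|=|c_\alpha|$ for some $c_\alpha\in K^\times$.

The elements $u_\alpha=b_\alpha c_\alpha^p/b_1$ are units. The residues of the $y_\alpha/(c_\alpha y_1)$ give a non-trivial zero of $\sum\widetilde u_\alpha Z_\alpha^p$ over $\widetilde L$, so there is also one over $\widetilde K$. Lifting it contradicts orthogonality over $K^p$. This proves the first claim.

In the formula, the inequality $\le$ follows by subtracting from each $y_\alpha$ a best approximation in $K$. For the other inequality let $c\in K$. By Proposition 2.2 we can write $c=\sum b_\alpha c_\alpha^p+b_0$ with $c_\alpha\in K$, where either $b_0=0$ or $b_0,b_1,\dots,b_r$ are orthogonal over $K^p$. The first claim gives
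$$\Big|\sum b_\alpha y_\alpha^p-c\Big|\ge\max_\alpha|b_\alpha|\,|y_\alpha-c_\alpha|^p\ge\max_\alpha|b_\alpha|\,d(y_\alpha)^p.\qquad∎$$

### 2.3. Equations adapted to a point

Fix $n\ge1$ and $D\ge0$. Let $P$ be the $K$-space of additive polynomials in $X_1,\dots,X_n$ of degree at most $p^D$, and let $P^0$ be the subspace of those without linear term. Their dimensions are $N=n(D+1)$ and $s=nD$.

**Proposition 2.6.** *Let $L/K$ be admissible and let $x\in L^n$. There are a basis $m_1,\dots,m_N$ of $P$ whose first $s$ elements span $P^0$, and elements $a_i,b_{ji}\in K$, with the following properties. Put $e_i=m_i(x)-a_i$.*

1. *For all $c,t_i\in K$ we have $|c+\sum t_ie_i|=\max(|c|,\max_i|t_ie_i|)$.*
2. *For $j\le s$ we have $m_j=\sum_{i=1}^Nb_{ji}m_i^p$, and $|b_{ji}|\,|e_i|^p\le|e_j|$ for all $i$.*
3. *Put $o_j=a_j-\sum_ib_{ji}a_i^p$. For every field $R\supset K$, the map $x'\mapsto(m_i(x')-a_i)_i$ is a bijection from $R^n$ onto the set of solutions in $R^N$ of*
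$$Y_j+o_j=\sum_{i=1}^Nb_{ji}Y_i^p\qquad(1\le j\le s).\tag{$*$}$$
*Moreover $|o_j|\le|e_j|$.*

Some of the $e_i$ may be zero.

*Proof. Step 1.* List the monomials of $P$ as $m'_1,\dots,m'_N$, with those of $P^0$ first. Suppose that $m_l$ has been defined for $l<i$. Choose a best approximation $a_i+\sum_{l<i}t_lm_l(x)$ of $m'_i(x)$ in the space $K+\sum_{l<i}Km_l(x)$, and put $m_i=m'_i-\sum_{l<i}t_lm_l$.

The change of basis is triangular, and (1) follows by induction from Proposition 2.2. In particular,
$$d(q(x))=\max_i|t_ie_i|\qquad\text{for }q=\sum t_im_i.$$

*Step 2.* Fix $j\le s$. Choose an orthogonal basis $(b_\alpha)$ of the $K^p$-span of the coefficients of $m_j$. Since $m_j$ has no linear term, we have $m_j=\sum b_\alpha q_\alpha^p$ with $q_\alpha\in P$.

Write $q_\alpha=\sum_it_{\alpha i}m_i$ and put $b_{ji}=\sum_\alpha b_\alpha t_{\alpha i}^p$. Then $m_j=\sum_i b_{ji}m_i^p$. By Step 1 and Proposition 2.5,
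$$|b_{ji}|\,|e_i|^p\le\max_\alpha|b_\alpha|\,d(q_\alpha(x))^p=d(m_j(x))=|e_j|.$$

*Step 3.* The map in (3) is injective because each $X_i$ lies in $P$, and its image satisfies $(*)$ by (2). In particular $e$ satisfies $(*)$, which gives $|o_j|\le|e_j|$.

Conversely, let $y\in R^N$ satisfy $(*)$, and let $\lambda\colon P\to R$ be the $K$-linear map with $\lambda(m_i)=a_i+y_i$. The polynomials $m_i^p$ are linearly independent over $K$, since their coefficient matrix is obtained from an invertible one by raising its entries to the $p$-th power. Hence there is a $K$-linear map $\lambda'$ on their span with $\lambda'(q^p)=\lambda(q)^p$ for all $q\in P$.

The equations $(*)$ say that $\lambda=\lambda'$ on $P^0$. Therefore
$$\lambda(X_i^{p^r})=\lambda(X_i^{p^{r-1}})^p\qquad(1\le r\le D),$$
and $\lambda$ is evaluation at $x'=(\lambda(X_1),\dots,\lambda(X_n))$. ∎

We will correct approximate solutions of $(*)$ as follows. We write $\gamma\prec\delta$ if $\gamma<\delta$ or $\gamma=0$.

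**Proposition 2.7.** *Let $R/K$ be a henselian valued extension, and let $r_1,\dots,r_N\in|R|$ satisfy $|b_{ji}|r_i^p\le r_j$. Let $y\in R^N$ be such that the errors*
$$\varepsilon_j=\sum_ib_{ji}y_i^p-y_j-o_j$$
*satisfy $|\varepsilon_j|\prec r_j$ for $j\le s$. Then $(*)$ has a solution $y+\eta\in R^N$ with $|\eta_i|\prec r_i$ for all $i$. If $y\in K^N$, then $\eta$ can be taken algebraic over $K$.*

*Proof.* Put $\eta_i=0$ for $i>s$. By additivity, we must solve
$$\eta_j=\varepsilon_j+\sum_{i\le s}b_{ji}\eta_i^p\qquad(j\le s).$$
Put $\eta_j=0$ whenever $r_j=0$. The corresponding equations then hold, because $\varepsilon_j=0$ and $b_{ji}=0$ for all $i$ with $r_i\ne0$.

For the other indices write $\eta_j=\tau_jZ_j$, where $\tau_j\in R$ and $|\tau_j|=r_j$. After division by $\tau_j$, the equations have coefficients in $\mathcal O_R$. Their reduction has the solution $Z=0$, and their Jacobian matrix is the identity. Hensel's lemma gives a solution with all $|Z_j|<1$.

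If $y\in K^N$, then $(\eta_1,\dots,\eta_s)$ is a zero of $s$ polynomials over $K$ in $s$ variables with invertible Jacobian matrix. It is therefore algebraic over $K$. ∎

## 3. Descent of solutions

### 3.1. Specialization in bounded degree

**Proposition 3.1.** *Let $L/K$ be admissible, $x\in L^n$ and $D\ge0$. There is $x'\in K^n$ such that*
$$|g(x')|\le|g(x)|$$
*for every $p$-polynomial $g$ over $K$ of degree at most $p^D$.*

*Proof.* By Remark 2.4 we may assume that $L$ is henselian. Take the data of Proposition 2.6, and let $S$ be the set of $i$ with $|e_i|\in\Gamma_K$. After rescaling the $m_i$ and the associated constants, we have $|e_i|=1$ for $i\in S$.

*Step 1: the residue equations.* Let $j\in S$ with $j\le s$. Then $|o_j|\le1$, and $|b_{ji}|\le1$ for $i\in S$. For $i\notin S$ we have $|b_{ji}e_i^p|<1$, since equality would give $|e_i|^p\in\Gamma_K$ and hence $i\in S$. Thus the residues of the $e_i$, for $i\in S$, solve
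$$Y_j+\widetilde o_j=\sum_{i\in S}\widetilde b_{ji}Y_i^p\qquad(j\in S,\ j\le s).$$
This system is defined over $\widetilde K$, so it has a solution there. Lift that solution to elements $y_i\in\mathcal O$, and put $y_i=0$ for $i\notin S$.

*Step 2: the correction.* We have $|y_i|\le|e_i|$ for all $i$. So the errors $\varepsilon_j\in K$ of Proposition 2.7 satisfy $|\varepsilon_j|\le|e_j|$. For $j\in S$ the inequality is strict by Step 1. For $j\notin S$ we have $|e_j|\notin\Gamma_K$, so either it is strict or $\varepsilon_j=0$.

Apply Proposition 2.7 with $R=L$ and $r_i=|e_i|$. We obtain a solution $y'$ of $(*)$ which is algebraic over $K$ and satisfies $|y'_i|\le|e_i|$. It lies in $K^N$ by Remark 2.4. By Proposition 2.6(3), there is $x'\in K^n$ with $m_i(x')=a_i+y'_i$.

*Step 3: the estimate.* Any $g$ as in the statement has the form $c+\sum t_i(m_i-a_i)$. By Proposition 2.6(1),
$$|g(x')|=\Big|c+\sum t_iy'_i\Big|\le\max\big(|c|,\max_i|t_ie_i|\big)=|g(x)|.\qquad∎$$

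**Remark 3.2.** In particular, a finite system of $p$-polynomial equations over $K$ is solvable in $K$ once it is solvable in an admissible extension. The example of [Ku01] shows that "maximal" cannot be weakened to "henselian and defectless".

### 3.2. An Ax–Kochen–Ershov principle

Under a stronger assumption on the value groups, we can preserve all comparisons between absolute values.

**Proposition 3.3.** *Let $L/K$ be a valued extension such that $\widetilde K$ is existentially closed in $\widetilde L$, and $\Gamma_K$ is existentially closed in $\Gamma_L$ as an ordered group. Let $\varphi(X)$ be a Boolean combination of conditions $|g(X)|\le|h(X)|$, where $g,h$ are $p$-polynomials over $K$. If $\varphi$ has a solution in $L$, then it has one in $K$.*

*Proof.* The extension is admissible. Let $x$ be a solution in $L$, choose $D$ such that $p^D$ bounds the degrees in $\varphi$, and take the data of Proposition 2.6.

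Let $R$ be a sufficiently saturated elementary extension of $K$. It is henselian. By assumption there are embeddings $\widetilde L\to\widetilde R$ over $\widetilde K$ and $\Gamma_L\to\Gamma_R$ over $\Gamma_K$. We denote both by $\iota$.

*Step 1.* The non-zero $|e_i|$ generate a finitely generated torsion-free subgroup of $\Gamma_L/\Gamma_K$. Choose $\tau_1,\dots,\tau_l\in L^\times$ whose values give a basis of it. In multi-index notation, write $e_i=c_i\tau^{\alpha_i}u_i$ with $c_i\in K$ and $|u_i|=1$.

Choose $\theta_1,\dots,\theta_l\in R$ with $|\theta_k|=\iota|\tau_k|$, and units $w_i\in R$ with residues $\iota(\widetilde u_i)$. Put $y_i=c_i\theta^{\alpha_i}w_i$, so that $|y_i|=\iota|e_i|$.

Let $\Phi\in K[Y_1,\dots,Y_N]$, and let $\mu$ be the largest absolute value of a term of $\Phi$ at $e$. If $\mu\ne0$, we claim that
$$|\Phi(e)|<\mu\iff|\Phi(y)|<\iota(\mu).$$
Indeed, the same terms are dominant at $e$ and at $y$, and they all involve the same monomial $\tau^\alpha$. Choose $c\in K$ with $|c\tau^\alpha|=\mu$. The residue of $\Phi(y)/(c\theta^\alpha)$ is the image under $\iota$ of the residue of $\Phi(e)/(c\tau^\alpha)$, which proves the claim.

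*Step 2.* Apply the claim to the equations $(*)$, for which $\mu=|e_j|$. It shows that the errors at $y$ satisfy $|\varepsilon_j|\prec|y_j|$. (If $e_j=0$, all terms vanish.) Proposition 2.7 gives a solution $y+\eta$ with $|\eta_i|\prec|y_i|$. Let $x'\in R^n$ be the corresponding point.

Now apply the claim to $\Phi=c+\sum t_iY_i$. By Proposition 2.6(1) we get $|\Phi(y)|=\max(|c|,\max_i|t_iy_i|)$, and adding $\eta$ to $y$ does not change this value. Hence $|g(x')|=\iota|g(x)|$ for all $p$-polynomials $g$ of degree at most $p^D$. So $\varphi$ has a solution in $R$, and therefore in $K$. ∎

### 3.3. Optimal approximation

We can now prove the theorem of the introduction.

**Corollary 3.4.** *Let $\Sigma$ be a set of conditions $|g(X)|\le\gamma$ or $|g(X)|<\gamma$, where $\gamma\in|K|$ and the $g\in K[X_1,\dots,X_n]$ are $p$-polynomials of degree at most $p^D$. If every finite subset of $\Sigma$ has a solution in $K^n$, then so does $\Sigma$.*

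*Proof.* By the compactness theorem, $\Sigma$ has a solution $x$ in an elementary extension of $K$. That extension is admissible, and the point $x'$ of Proposition 3.1 satisfies $\Sigma$. ∎

**Corollary 3.5.** *Let $g_1,\dots,g_m$ be $p$-polynomials over the maximal field $K$. Then $\max_j|g_j|$ attains a minimum on $K^n$, and also on $\mathcal O^n$. In particular, $K$ satisfies (OA).*

*Proof.* Let $\gamma$ range over the values of $\max_j|g_j|$ on $K^n$. The conditions $|g_j(X)|\le\gamma$, for all $j$ and all such $\gamma$, are finitely solvable. By Corollary 3.4 they have a common solution, and it realizes the minimum. For $\mathcal O^n$, use the values taken on $\mathcal O^n$ and add the conditions $|X_i|\le1$. ∎

This answers the first question of Anscombe and Kuhlmann.

**Corollary 3.6.** *There are imperfect fields which satisfy (OA) and are not extremal.*

*Proof.* By [AKP], see also [AK, Theorem 1.1], a non-trivially valued extremal field either has a $\mathbb Z$-group as value group, or has divisible value group and large residue field.

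Consider $\mathbb F_p((\mathbb Z\times\mathbb Z))$ with the lexicographic order, and $\mathbb F_p(t)((\mathbb Q))$. Both are maximal and imperfect. The value group of the first is neither divisible nor a $\mathbb Z$-group. The second has divisible value group, and its residue field is not large. ∎

**Example 3.7.** Corollary 3.4 fails without the bound on degrees. Let $K=\mathbb F_p(t)((\pi))$ with the $\pi$-adic valuation, and define $p$-polynomials
$$g_0=X_1,\qquad g_1=X_2,\qquad g_{r+2}=\pi^{-1}(g_r-g_{r+1}^p-t).$$
Each map $(g_r,g_{r+1})\colon K^2\to K^2$ is bijective. At the point where it vanishes, all earlier $g_i$ are integral. So the conditions $|g_r|\le1$ are finitely solvable.

A common solution would give residues $u_r\in\mathbb F_p(t)$ with $u_r=u_{r+1}^p+t$. Here $\deg u_r=p\deg u_{r+1}$ if $\deg u_{r+1}\ge1$, and $\deg u_r=1$ otherwise. Thus all the degrees are positive, and $\deg u_0$ is divisible by every power of $p$. This is impossible.

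## Appendix A. Extremal fields of arbitrary $p$-degree

The proof of (OA) in [AK] uses a finite basis of $K$ over $K^p$ to make the summands of an additive polynomial have equal degree. We avoid that step, which answers the second question. Step 1 below is a standard reduction from Tits's theory of unipotent groups [CGP, Appendix B].

**Proposition A.1.** *Every extremal field $K$ of characteristic $p$ satisfies (OA).*

*Proof.* We may assume that the valuation is non-trivial and that $f\ne0$.

*Step 1: the principal part.* Among the additive polynomials with the given image, choose $f=\sum_{i=1}^nf_i(X_i)$ with all $f_i\ne0$ and $\sum\deg f_i$ minimal. Let $c_iX_i^{p^{d_i}}$ be the leading term of $f_i$, and put $f_0=\sum c_iX_i^{p^{d_i}}$.

We claim that $f_0$ has no non-trivial zero $z\in K^n$. Otherwise, renumber so that $z_1\ne0$ and $d_1\ge d_i$ whenever $z_i\ne0$. Substitute $z_1X_1$ for $X_1$, and $X_i+z_iX_1^{p^{d_1-d_i}}$ for each other $X_i$ with $z_i\ne0$. This invertible substitution lowers the degree of $f_1$, or kills it, and leaves the other $f_i$ unchanged. That contradicts minimality.

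*Step 2: a lower bound.* Put $M(x)=\max_i|x_i|^{p^{d_i}}$. We claim that there is $\kappa\in\Gamma_K$ with
$$|f_0(x)|\ge\kappa M(x)\qquad\text{for all }x\in K^n.$$
If $K$ is perfect, Step 1 forces $n=1$ and the claim is clear. Otherwise fix $t\in K\setminus K^p$, and put $d=\max d_i$.

For $\lambda\in K^\times$, the substitution $x_i\mapsto\lambda^{p^{d-d_i}}x_i$ multiplies both $|f_0|$ and $M$ by $|\lambda|^{p^d}$. The group $\Gamma_K$ is divisible or a $\mathbb Z$-group [AK, Theorem 1.1]. Hence there is a non-zero $\varpi\in\mathcal O$ such that every $x\ne0$ can be rescaled to satisfy $|\varpi|\le M(x)\le1$. Then $x\in\mathcal O^n$, and $x_iy=\varpi$ for some $i$ and some $y\in\mathcal O$.

By Step 1 and the choice of $t$, none of the polynomials
$$f_0(X)^p+t\,(X_iY-\varpi)^p\qquad(1\le i\le n)$$
has a zero in $K^{n+1}$. By extremality, their absolute values on $\mathcal O^{n+1}$ are bounded below by some $\kappa\in\Gamma_K$ with $\kappa\le1$. For rescaled $x$ we get $|f_0(x)|^p\ge\kappa$, and so $|f_0(x)|\ge\kappa\ge\kappa M(x)$. This proves the claim.

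*Step 3: reduction to a ball.* Let $a\in K$, and let $C\in\Gamma_K$ bound the absolute values of the coefficients of $f$. When $M(x)\ge1$ we have $|f(x)-f_0(x)|^p\le C^pM(x)$. Put
$$\rho=\max\big(1,(C/\kappa)^p,|a|/\kappa\big)\in\Gamma_K.$$
If $M(x)>\rho$, then $|f_0(x)|$ exceeds both $|f(x)-f_0(x)|$ and $|a|$. Hence $|f(x)-a|>|a|=|f(0)-a|$.

It therefore suffices to minimize $|f(x)-a|$ on the set where all $|x_i|\le\rho$. After rescaling the variables, this is possible by extremality. ∎

## References

[ADF] S. Anscombe, P. Dittmann, A. Fehm, *Axiomatizing the existential theory of $\mathbb F_q((t))$*, Algebra Number Theory 17 (2023). arXiv:2205.05438.

[AK] S. Anscombe, F.-V. Kuhlmann, *Notes on extremal and tame valued fields*, J. Symbolic Logic 81 (2016). arXiv:1407.3759.

[AKP] S. Azgin, F.-V. Kuhlmann, F. Pop, *Characterization of extremal valued fields*, Proc. Amer. Math. Soc. 140 (2012).

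[Ba] W. Baur, *On the elementary theory of pairs of real closed fields II*, J. Symbolic Logic 47 (1982).

[CGP] B. Conrad, O. Gabber, G. Prasad, *Pseudo-reductive groups*, second edition, Cambridge University Press, 2015.

[De] F. Delon, *Extensions séparées et immédiates de corps valués*, J. Symbolic Logic 53 (1988).

[DK] L. van den Dries, F.-V. Kuhlmann, *Images of additive polynomials in $\mathbb F_q((t))$ have the optimal approximation property*, Canad. Math. Bull. 45 (2002).

[Du] S. Durhan, *Additive polynomials over perfect fields*, in *Valuation theory in interaction*, European Mathematical Society, 2014.

[Ka] I. Kaplansky, *Maximal fields with valuations*, Duke Math. J. 9 (1942).

[Ku01] F.-V. Kuhlmann, *Elementary properties of power series fields over finite fields*, J. Symbolic Logic 66 (2001).

[Ku16] F.-V. Kuhlmann, *The algebra and model theory of tame valued fields*, J. Reine Angew. Math. 719 (2016).

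[On] G. Onay, *$\mathbb F_p((X))$ is decidable as a module over the ring of additive polynomials*, preprint, 2018.

[Ro] T. Rohwer, *Valued difference fields as modules over twisted polynomial rings*, Ph.D. thesis, University of Illinois at Urbana–Champaign, 2003.
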